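\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\Qco}{\textnormal{Qco}}
\newcommand{\qhom}{\mathcal{H}\mathit{om}_{qc}}
\newcommand{\chom}{\mathit{Hom}}
\newcommand{\til}[1]{\widetilde{\mathcal{#1}}}
\newcommand{\dw}[1]{dw\widetilde{\mathcal{#1}}}
\newcommand{\M}[2]{\mathfrak{M}^{#1}_{\textnormal{#2}}}
\newcommand{\W}[1]{\mathcal{W}_{\textnormal{#1}}}
\newcommand{\FC}{Flat\textnormal{-}Cot}

\begin{document}

\title[Grothendieck duality from the evaluation map]{The Quillen equivalence
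for Grothendieck duality from the evaluation map alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be a dualizing complex on a semiseparated Noetherian scheme. Estrada
and Gillespie proved that $D\otimes-$ is a Quillen equivalence from the flat
contraderived model structure to the injective coderived model structure. We
give a short proof which does not assume the triangulated equivalences of
Iyengar--Krause and Murfet. Earlier direct proofs of those equivalences
compute both the unit and the counit of the adjunction. We compute only the
counit, and obtain the rest by applying it to a character complex. The same
computation gives the Quillen equivalence between the Gorenstein flat and
Gorenstein injective model structures.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the covariant form of Grothendieck duality. Let
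$\X$ be a semiseparated Noetherian scheme and $D$ a dualizing complex on it.
The main theorem of Estrada and Gillespie \cite[Theorem~7.6]{EG21} says that
the functors $D\otimes-$ and $\qhom(D,-)$ form a Quillen equivalence between
two model structures on complexes of quasi-coherent sheaves. The first models
$\mathcal{D}(Flat)$, the derived category of flat sheaves. The second models
$K(Inj)$, the homotopy category of complexes of injective sheaves. We reprove
this theorem in full, including its affine part, as Theorem~\ref{thm-main}.

The simplification comes from the following observation. Work over a ring $R$,
and suppose we know that evaluation $D\otimes\chom_R(D,E)\to E$ is a chain
homotopy equivalence for every complex $E$ of injectives. If $F$ is a complex
of flat modules, we may take for $E$ the character complex
$F^+=\chom_{\mathbb{Z}}(F,\mathbb{Q}/\mathbb{Z})$. This gives
\begin{equation}\label{eq-key}\tag{$*$}
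F^+\ \simeq\ D\otimes\chom_R(D,F^+)\ \cong\ D\otimes(D\otimes F)^+ .
\end{equation}
So if $D\otimes F$ is contractible then so is $F^+$, which means that $F$ is
exact with flat cycles. This implication does not mention $\qhom$, and so it
passes at once from rings to schemes. It says that $D\otimes-$ reflects weak
equivalences between cofibrant objects. Together with the statement about
evaluation, that is all a Quillen equivalence requires.

\subsection{Earlier proofs}
Iyengar and Krause \cite[Theorem~4.2]{IK06} established the equivalence
$K(Proj)\cong K(Inj)$ for rings. Following Neeman \cite{Nee08}, Murfet
\cite[Theorem~8.4]{Mur07} obtained $\mathcal{D}(Flat)\cong K(Inj)$ for
schemes. Both arguments rely on compact generation of the two categories and
on a description of their compact objects. The proof in \cite{EG21} takes
these two theorems as input and lifts them to the model categories.

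The closest work to ours, and the simplest approach we know of, is that of
Efimov and Positselski \cite[Theorem~2.5]{EP15}. Variants appear in
\cite[Theorem~4.5]{Pos17}, \cite[Theorem~4.23]{Pos21} and \cite{Pos12}; see
also \cite{Hos20}. This approach avoids compact objects by checking that both
adjunction maps are invertible. On a scheme the unit
$F\to\qhom(D,D\otimes F)$ is the more troublesome one. The functor
$\qhom(D,-)$ does not commute with restriction to open sets, and a flat sheaf,
unlike an injective one, need not split off a sum of direct images from affine
open sets. One gets around this by comparing $D$ with a complex of coherent
sheaves, or by taking a \v{C}ech resolution of $F$.

\subsection{The present proof}
The whole argument is in Section~\ref{sec-main}. The computation of the unit,
with the devices just mentioned, is replaced by the line \eqref{eq-key}. The
finiteness and homothety conditions on $D$ are used once, for a single
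injective module over a ring. Apart from the description of the model
structures named in the theorem, we quote only textbook facts.

Our treatment of the counit is borrowed. The computation over a ring is part
of Foxby equivalence \cite{AF97}. The reduction of an injective sheaf to
affine open sets comes from \cite[Lemma~8.7]{Mur07} and \cite{EP15}, and the
passage to unbounded complexes by totalization comes from \cite{EP15}. It is
also well known that duality into an injective module exchanges the Auslander
and Bass classes \cite[Chapter~3]{Chr00}, and \eqref{eq-key} is in the same
spirit. What we have not seen elsewhere is the use of \eqref{eq-key} to deduce
the whole equivalence from the counit.

\subsection{Gorenstein flats and Gorenstein injectives}
In Section~\ref{sec-gorenstein} we use the counit once more to match the two
notions of total acyclicity, recovering a comparison due to Murfet and
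Salarian \cite[Proposition~6.1]{MS11}. This leads quickly to the zig-zag of
Quillen equivalences of \cite[Theorem~8.2]{EG21}. That section is an
application and is not needed for Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We fix a semiseparated Noetherian scheme $\X$. Thus the inclusion of any
affine open subset is an affine morphism. Sheaves are always quasi-coherent,
and $R$ is always a commutative Noetherian ring. We write $\Qco(\X)$ for the
category of sheaves and $\Ch(\X)$ for its category of chain complexes.

\subsection{Chain complexes}\label{sub-complexes}
Complexes are indexed homologically, and a sheaf is regarded as a complex in
degree zero. We write $\chom_{\X}(A,B)$ for the Hom complex of abelian groups,
and $\simeq$ for chain homotopy equivalence.

If $B$ is bounded, its brutal truncations give finite filtrations of
$B\otimes Y$ and $\chom_{\X}(B,Y)$. The quotients are shifts of the complexes
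$B_i\otimes Y$ and $\chom_{\X}(B_i,Y)$. In particular, tensoring with a
bounded complex of flats preserves exactness and quasi-isomorphisms.

\begin{lemma}\label{lem-filtration}
A complex $E$ of injective sheaves is contractible if it has a finite
filtration by subcomplexes whose successive quotients are contractible.
\end{lemma}

\begin{proof}
The functor $\chom_{\X}(-,E)$ is exact and sends contractible complexes to
exact ones. Hence $\chom_{\X}(E,E)$ is exact, and $1_E$ is a boundary.
\end{proof}

\subsection{Flat and injective sheaves}\label{sub-facts}
We use the following standard facts. See \cite[\S3.2]{EJ00} for the first two
and \cite[\S II.7]{Har66} for the third.
\begin{enumerate}
\item[(a)] The functor $M^+=\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$
preserves and reflects exactness. An $R$-module $M$ is flat if and only if
$M^+$ is injective (Lambek).
\item[(b)] If $I$ and $J$ are injective $R$-modules and $F$ is flat, then
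$I\otimes_RF$ is injective and $\Hom_R(I,J)$ is flat.
\item[(c)] A sheaf $I$ is injective if and only if $I(U)$ is an injective
$\mathcal{O}_{\X}(U)$-module for every affine open $U$.
\end{enumerate}
By (b) and (c), the tensor product of an injective sheaf with a flat sheaf is
injective.

\subsection{Dualizing complexes}\label{sub-dualizing}
We fix a dualizing complex $D$ on $\X$. This is a bounded complex of injective
sheaves with coherent homology such that the homothety
$R\to\chom_R(D(U),D(U))$ is a quasi-isomorphism for every affine open
$U=\Spec R$. Let $\qhom$ denote the internal Hom of $\Ch(\X)$, and put
\[
T=D\otimes-,\qquad H=\qhom(D,-).
\]
Then $T$ is left adjoint to $H$, and the counit $\epsilon\colon TH\to1$ is
evaluation. On $\Spec R$ we identify sheaves with modules, so that
$H=\chom_R(D,-)$.

Both functors preserve chain homotopies, shifts and cones. Since $D$ is
bounded, they involve only finite direct sums in each degree. In particular,
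\emph{$T$ sends complexes of flats to complexes of injectives}.

\section{The coderived and contraderived model structures}\label{sec-models}

We follow the notation of \cite{EG21}. An abelian model structure is written
as the triple of its cofibrant, trivial and fibrant objects \cite{Hov02}. The
(trivial) cofibrations are the monomorphisms with (trivially) cofibrant
cokernel, and dually for fibrations. The weak equivalences depend only on the
trivial objects: they are the composites of a monomorphism with trivial
cokernel followed by an epimorphism with trivial kernel.

\subsection{The three model structures}
Let $\dw{I}$, $\dw{F}$, $\dw{C}$ and $\dw{P}$ be the classes of complexes
whose terms are injective, flat, cotorsion and projective, respectively. Here
$C$ is cotorsion if $\Ext^1(F,C)=0$ for all flat $F$. Let $\til{F}$ be the
class of exact complexes with flat cycles.
\begin{enumerate}
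\item The model structure $\M{inj}{co}=(All,\W{co},\dw{I})$ on $\Ch(\X)$ comes
from \cite[Theorem~4.2]{Gil17}. A complex is trivial when all its maps to
complexes of injectives are null homotopic. So a complex of injectives is
trivial exactly when it is contractible.
\item The model structure $\M{flat}{ctr}=(\dw{F},\W{ctr},\dw{C})$ on $\Ch(\X)$
comes from \cite[Corollary~4.1]{Gil16a}, with the fibrant objects identified
in \cite[Theorem~3.3]{CET21}. A complex of flats is trivial exactly when it
lies in $\til{F}$.
\item For $\X=\Spec R$ there is also $\M{proj}{ctr}=(\dw{P},\W{ctr},All)$,
from \cite[Proposition~1.3.6]{Bec14}. It has the same trivial objects as
$\M{flat}{ctr}$. This holds over any ring by \cite{Nee08}; see
\cite[Theorem~6.6]{Gil16b}. We write $dw\widetilde{P}(-)$ for its cofibrant
replacement.
\end{enumerate}
In each case, homotopy between maps of bifibrant objects is chain homotopy.
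The homotopy categories are therefore triangle equivalent to the chain
homotopy categories $K(Inj)$, $K(\FC)$ and $K(Proj)$ of complexes of
injective, flat cotorsion and projective objects. The second is also
equivalent to $\mathcal{D}(Flat)=K(Flat)/\til{F}$. None of this involves a
dualizing complex.

\subsection{Recognizing Quillen equivalences}\label{sub-criterion}
A left Quillen functor $L$ preserves weak equivalences between cofibrant
objects, by Ken Brown's lemma \cite[Lemma~1.1.12]{Hov99}. Let $V$ be its right
adjoint and let $Q$ denote cofibrant replacement. By
\cite[Proposition~1.3.13 and Corollary~1.3.16]{Hov99}, the following are
equivalent.
\begin{enumerate}
\item[(i)] $(L,V)$ is a Quillen equivalence.
\item[(ii)] The derived adjunction is an equivalence of categories.
\item[(iii)] $L$ reflects weak equivalences between cofibrant objects, and
$LQVY\to LVY\to Y$ is a weak equivalence for every fibrant $Y$.
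\end{enumerate}

\section{The evaluation map and the Quillen equivalence}\label{sec-main}

We first study the counit on one injective sheaf, and then on a complex of
them.

\begin{lemma}\label{lem-one}
Let $J$ be an injective sheaf. Then $HJ$ is a bounded complex of flat sheaves,
and $\epsilon_J\colon THJ\to J$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $\X=\Spec R$. Then $HJ=\chom_R(D,J)$ is a bounded complex
of flats by \S\ref{sub-facts}(b). Choose a quasi-isomorphism
$\pi\colon P\to D$ with each $P_n$ finitely generated and free. There is a
commutative square
\[
\begin{tikzcd}
P\otimes\chom_R(D,J) \arrow[r,"\theta"] \arrow[d,"\pi\otimes1"']
 & \chom_R(\chom_R(P,D),J) \arrow[d,"\varphi\mapsto\varphi(\pi)"] \\
D\otimes\chom_R(D,J) \arrow[r,"\epsilon_J"'] & J
\end{tikzcd}
\]
where $\theta(p\otimes f)(g)=(-1)^{|p|(|f|+|g|)}f(g(p))$. The map $\theta$ is
an isomorphism, as each $P_n$ is finitely generated free and $D$ is bounded.
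The left map is a quasi-isomorphism, as $HJ$ is a bounded complex of flats.
The right map is obtained by applying the exact functor $\Hom_R(-,J)$ to
\[
R\longrightarrow\chom_R(D,D)\xrightarrow{\ \pi^*\ }\chom_R(P,D).
\]
Both of these arrows are quasi-isomorphisms, the first by the definition of
$D$ and the second because $D$ is a bounded complex of injectives. So
$\epsilon_J$ is a quasi-isomorphism.

In general, take a finite affine open cover $j_a\colon U_a\to\X$. The
monomorphism $J\to\bigoplus_aj_{a*}j_a^*J$ splits, and each $j_a^*J$ is
injective by \S\ref{sub-facts}(c). Both assertions pass to finite sums and to
summands. So it is enough to prove them for $j_*N$, where $j\colon U\to\X$ is
an affine open subset and $N$ is injective on $U$.

As $j$ is flat and affine, $j_*$ is exact, preserves flatness, and satisfies
the projection formula. Let $T_U$ and $H_U$ be the functors attached to
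$D|_U$. Taking right adjoints in $j^*T=T_Uj^*$, and then using the projection
formula, we get
\[
Hj_*N\cong j_*H_UN,\qquad THj_*N\cong j_*T_UH_UN .
\]
The canonical isomorphism between two right adjoints respects their counits,
so $\epsilon_{j_*N}$ restricts to $\epsilon_N$ on $U$. A map into $j_*N$ is
determined by its restriction, and hence $\epsilon_{j_*N}$ is identified with
$j_*\epsilon_N$. Both assertions now follow from the affine case.
\end{proof}

\begin{proposition}\label{prop-counit}
Let $E$ be a complex of injective sheaves. Then $HE$ is a complex of flat
sheaves, and $\epsilon_E\colon THE\to E$ is a chain homotopy equivalence.
\end{proposition}

\begin{proof}
Each term of $HE$ is a finite sum of terms of the complexes $H(E_q)$, so it is
flat by Lemma~\ref{lem-one}. Therefore $THE$ and the cone $C$ of $\epsilon_E$
are complexes of injectives. We must show that $C$ is contractible.

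Now $C$ is the total complex of a double complex whose row $C_{*,q}$ is, up to
signs, the cone of $\epsilon_{E_q}$. The rows are exact by
Lemma~\ref{lem-one}, and $C_{p,q}=0$ for $p$ outside a finite interval
depending only on $D$. Let $K_p$ be the kernel of $C_{p,*}\to C_{p-1,*}$.
Totalizing the truncations
\[
\cdots\to C_{p+2,*}\to C_{p+1,*}\to K_p\to0
\]
gives a finite filtration of $C$. Its quotients are shifts of the cones of the
isomorphisms $C_{p+1,*}/K_{p+1}\to K_p$, so they are contractible. Now apply
Lemma~\ref{lem-filtration}.
\end{proof}

The next proposition takes the place of any computation with the unit.

\begin{proposition}\label{prop-detect}
A complex $F$ of flat sheaves lies in $\til{F}$ if and only if $TF$ is
contractible.
\end{proposition}

\begin{proof}
Let $F\in\til{F}$. The sequences $0\to Z_nF\to F_n\to Z_{n-1}F\to0$ of flat
sheaves stay exact after applying $D_i\otimes-$. They then split, because
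$D_i\otimes Z_nF$ is injective. So each $D_i\otimes F$ is contractible, and
$TF$ is contractible by \S\ref{sub-complexes} and Lemma~\ref{lem-filtration}.

Conversely, let $TF$ be contractible. This hypothesis restricts to open sets,
and membership in $\til{F}$ is a local condition. So we may assume
$\X=\Spec R$. Then $F^+$ is a complex of injectives, and
Proposition~\ref{prop-counit} gives
\[
F^+\ \simeq\ D\otimes\chom_R(D,F^+)\ \cong\ D\otimes(TF)^+\ \simeq\ 0.
\]
Hence $F$ is exact, and the cycle modules $(Z_nF)^+$ of $F^+$ are summands of
injective modules. By \S\ref{sub-facts}(a), each $Z_nF$ is flat.
\end{proof}

We can now prove the theorem of Estrada and Gillespie.

\begin{theorem}\label{thm-main}
Let $D$ be a dualizing complex on a semiseparated Noetherian scheme $\X$.
\begin{enumerate}
\item The functor $D\otimes-\colon\M{flat}{ctr}\to\M{inj}{co}$ is a left
Quillen equivalence. Its derived functor
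$\Ho(\M{flat}{ctr})\to\Ho(\M{inj}{co})$ is a triangulated equivalence. On
bifibrant objects it gives mutually inverse triangulated equivalences
\[
D\otimes-\colon K(\FC)\rightleftarrows K(Inj)\colon\qhom(D,-).
\]
\item If $\X=\Spec R$, then $D\otimes_R-\colon\M{proj}{ctr}\to\M{inj}{co}$ is
a left Quillen equivalence too. On bifibrant objects it gives mutually inverse
triangulated equivalences
\[
D\otimes_R-\colon K(Proj)\rightleftarrows K(Inj)\colon
dw\widetilde{P}\circ\chom_R(D,-).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A cofibration $i$ is a monomorphism whose cokernel $F$ is a complex of
flats. So $Ti$ is a monomorphism, that is, a cofibration, with cokernel $TF$.
Since $TF$ is a complex of injectives, it is trivial exactly when it is
contractible. Proposition~\ref{prop-detect} therefore says:
\begin{equation}\label{eq-iff}\tag{$**$}
\text{a cofibration $i$ is a weak equivalence if and only if $Ti$ is one.}
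\end{equation}
In particular $T$ is left Quillen. We check condition (iii) of
\S\ref{sub-criterion}.

Let $f$ be a map of cofibrant complexes such that $Tf$ is a weak equivalence.
Write $f=pi$, with $i$ a cofibration and $p$ a trivial fibration. By Ken
Brown's lemma $Tp$ is a weak equivalence, and hence so is $Ti$. By
\eqref{eq-iff} so is $i$, and hence so is $f$.

Let $E$ be fibrant. By Proposition~\ref{prop-counit} the complex $HE$ is
cofibrant, so $TQHE\to THE$ is a weak equivalence by Ken Brown's lemma. By the
same proposition, $THE\to E$ is a chain homotopy equivalence between complexes
of injectives, and so it is a weak equivalence. Thus $(T,H)$ is a Quillen
equivalence.

Both functors preserve bifibrant objects. For $T$ this was noted in
\S\ref{sub-dualizing}. For $H$, we have just seen that $HE$ is cofibrant, and
it is fibrant because $H$ is right Quillen. So on bifibrant objects the
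derived functors are $T$ and $H$ themselves. They are triangulated because
they commute with shifts and cones.

(2) The model structures $\M{proj}{ctr}$ and $\M{flat}{ctr}$ have the same
weak equivalences, and $\dw{P}\subseteq\dw{F}$. So the identity is a left
Quillen equivalence from the first to the second, and we compose it with (1).
The left derived functor sends a complex of projectives $P$ to $D\otimes_RP$.
Its inverse sends a complex of injectives $E$ to $\chom_R(D,E)$, whose
bifibrant replacement in $\M{proj}{ctr}$ is $dw\widetilde{P}(\chom_R(D,E))$.
\end{proof}

\begin{remark}
The equivalences of Murfet and of Iyengar--Krause are the statements that (1)
and (2) make about homotopy categories, so here they are consequences. So is
the statement about the unit. If $F$ is a complex of flats then $TF$ is
fibrant. Hence $F\to HTF$ is the derived unit, and it is a weak equivalence.
\end{remark}

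\section{The Gorenstein flat and Gorenstein injective model structures}
\label{sec-gorenstein}

An exact complex $E$ of injectives is \textbf{totally acyclic} if
$\chom_{\X}(I,E)$ is exact for every injective sheaf $I$. An exact complex $F$
of flats is \textbf{F-totally acyclic} if $I\otimes F$ is exact for every
injective sheaf $I$. The cycles of such complexes form the classes
$\mathcal{GI}$ and $\mathcal{GF}$ of \textbf{Gorenstein injective} and
\textbf{Gorenstein flat} sheaves. We write $\mathcal{C}$ for the class of
cotorsion sheaves.

We need two further facts, valid on any quasi-compact semiseparated scheme.
Every sheaf is a quotient of a flat sheaf \cite[Lemma~A.1]{EP15}, and an exact
complex of cotorsion sheaves has cotorsion cycles \cite[Theorem~3.3]{CET21}.

\subsection{Comparing total acyclicity}
The following is a form of \cite[Proposition~6.1]{MS11}, whose affine case
goes back to \cite{IK06}.

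\begin{lemma}\label{lem-total}
A complex $E$ of injective sheaves is totally acyclic if and only if $F=HE$ is
F-totally acyclic.
\end{lemma}

\begin{proof}
Let $I$ range over the injective sheaves. Each $HI$ is a bounded complex of
flats. Proposition~\ref{prop-counit} gives $I\simeq D\otimes HI$ and
$E\simeq D\otimes F$, whence
\[
I\otimes F\simeq HI\otimes E,\qquad
\chom_{\X}(I,E)\simeq\chom_{\X}(HI,F).
\]
It suffices to prove the two claims below. We use the filtrations of
\S\ref{sub-complexes} throughout.

\emph{$E$ is exact if and only if every $I\otimes F$ is exact.} If $E$ is
exact then so is $HI\otimes E$. Conversely, if each $D_i\otimes F$ is exact
then so is $D\otimes F\simeq E$.

\emph{$F$ is exact if and only if every $\chom_{\X}(I,E)$ is exact.} The terms
of $F$ are cotorsion by Theorem~\ref{thm-main}. If $F$ is exact, its cycles
are therefore cotorsion, and $\chom_{\X}(A,F)$ is exact for every flat sheaf
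$A$. Hence $\chom_{\X}(HI,F)$ is exact. Conversely, suppose every
$\chom_{\X}(I,E)$ is exact. For flat $A$, the complex $TA$ is a bounded
complex of injectives, so $\chom_{\X}(A,F)\cong\chom_{\X}(TA,E)$ is exact.
Thus an epimorphism $A\to Z_nF$ with $A$ flat lifts to $F_{n+1}$, and $F$ is
exact.
\end{proof}

\subsection{The zig-zag}
The last theorem concerns four known model structures, whose existence we take
as given.
\begin{itemize}
\item In $\M{flat}{F-to}$, on $\Ch(\X)$, the cofibrant objects are the
F-totally acyclic complexes. The trivially cofibrant class is $\til{F}$ and
the fibrant class is $\dw{C}$ \cite[Theorem~1.2]{EG19}.
\item In $\M{flat}{G}$, on $\Qco(\X)$, the cofibrant class is $\mathcal{GF}$.
The trivially cofibrant objects are the flat sheaves and the fibrant class is
$\mathcal{C}$ \cite[Theorem~2.5]{CET21}.
\item In $\M{inj}{to}$, on $\Ch(\X)$, and $\M{inj}{G}$, on $\Qco(\X)$, all
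objects are cofibrant and the trivially fibrant objects are the injective
ones. The fibrant objects are the totally acyclic complexes and the Gorenstein
injective sheaves, respectively \cite[\S5]{EG21}.
\end{itemize}
The two structures on $\Ch(\X)$ have the same trivial bifibrant objects as
their counterparts in Section~\ref{sec-models}. So homotopy between maps of
bifibrant complexes is again chain homotopy. Let $S^0$ place a sheaf in degree
zero. Its right adjoint is $Z_0$ and its left adjoint is $G(Y)=Y_0/B_0Y$.

\begin{theorem}\label{thm-gorenstein}
Let $D$ be a dualizing complex on a semiseparated Noetherian scheme $\X$. Each
arrow in
\[
\M{flat}{G}\xleftarrow{\ G\ }\M{flat}{F-to}
\xrightarrow{\ D\otimes-\ }\M{inj}{to}\xleftarrow{\ S^0\ }\M{inj}{G}
\]
is a left Quillen equivalence. In particular, $\M{flat}{G}$ and $\M{inj}{G}$
are Quillen equivalent.
\end{theorem}

\begin{proof}
In each case we check condition (ii) of \S\ref{sub-criterion} on bifibrant
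objects.

The middle arrow is left Quillen by the argument in Theorem~\ref{thm-main},
since a contractible complex of injectives is an injective object of
$\Ch(\X)$. By Lemma~\ref{lem-total}, the equivalence
$H\colon K(Inj)\to K(\FC)$ restricts to an equivalence from the totally
acyclic complexes to the F-totally acyclic ones. This is the right derived
functor.

The functor $G$ preserves any short exact sequence whose last term is an exact
complex. It sends F-totally acyclic complexes into $\mathcal{GF}$, and
$\til{F}$ to flat sheaves. So $G$ is left Quillen. Dually, $Z_0$ is right
Quillen.

The categories $\mathcal{GF}\cap\mathcal{C}$ and $\mathcal{GI}$ of bifibrant
sheaves are Frobenius. Their projective-injective objects are the flat
cotorsion sheaves and the injective sheaves, and their stable categories are
the homotopy categories; see \cite[Corollary~2.6]{CET21}, \cite[\S7]{Kra05}
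and \cite{Gil16b}. In both cases the bifibrant complexes are precisely the
exact complexes of projective-injective objects whose cycles lie in the
Frobenius category. Indeed, bifibrant complexes have this form by definition
and by the fact on cotorsion cycles. The converse holds because, for $I$
injective, $\mathcal{T}\!or_1(I,-)$ vanishes on $\mathcal{GF}$ and
$\Ext^1(I,-)$ vanishes on $\mathcal{GI}$.

For any Frobenius category, taking cycles in a fixed degree is an equivalence
from the chain homotopy category of such complexes to the stable category
\cite[\S4.4]{Kra22}. Since $G\cong Z_{-1}$ on exact complexes, the derived
functors of $G$ and $Z_0$ are both equivalences.
\end{proof}

\end{document}
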